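\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\St}{St}
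\DeclareMathOperator*{\colim}{colim}

\title{The torsion in the homology of the orbit spaces $G_{n,k}/T^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The compact torus $T^n$ acts canonically on the complex Grassmann manifold $G_{n,k}$. Buchstaber--Terzi\'c and S\"uss found that the orbit space $G_{5,2}/T^5$ has $2$-torsion in its homology. In this paper we study the torsion in the homology of $G_{n,k}/T^n$ for arbitrary $n\geq 2k$. To each prime $p$ we assign an explicit power series. We prove that it gives the mod $p$ Betti numbers of $G_{n,k}/T^n$ in all degrees up to $n$, with no restriction on $n$, $k$ and $p$. If $k<p^2$ or $k\leq 7$, we obtain these numbers in all degrees. If $k<p^2$, we obtain the $p$-primary part of the integral homology as well. In particular, for every $n$ we determine the homology over every field when $k\leq 7$, and the integral homology when $k\leq 3$.

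The method is to consider all the orbit spaces together, as one commutative algebra. As $n$ grows, this algebra converges to the algebra of coinvariants for the action of line bundles on vector bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

The coordinate-wise action of the compact torus $T^n$ on $\C^n$ induces an action on the Grassmann manifold $G_{n,k}$ of $k$-dimensional subspaces. The description of the orbit space
\[
X_{n,k}=G_{n,k}/T^n
\]
is the model problem in the theory of torus actions of positive complexity, see~\cite{BT4},~\cite{BT5}. Since $X_{n,k}\cong X_{n,n-k}$, we may assume that $n\geq 2k$. The space $X_{n,1}$ is a simplex. Buchstaber and Terzi\'c proved in~\cite{BT4} that $X_{4,2}\cong S^5$, and in~\cite{BT5} they found the homotopy type of $X_{5,2}$. Here torsion appears for the first time: $H_5(X_{5,2};\Z)=\Z_2$, see also~\cite{S},~\cite{GS}. We write $\Z_p$ for the cyclic group of order $p$ and $\Z_{(p)}$ for the localization of $\Z$.

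The case $k=2$ is special. By Hausmann and Knutson~\cite{HK}, $X_{n,2}$ is the space of $n$-gons in $\R^3$ of fixed perimeter, up to orientation preserving motions. This is one of Kendall's shape spaces, whose homology is computed in~\cite{KBCL}. Ivanovi\'c and Terzi\'c~\cite{IT} study its mod $2$ homology by means of the universal space of parameters. For general $k$ there are acyclicity theorems in low degrees~\cite{AM},~\cite{KS}, and a model of the orbit space built from the Chow quotient~\cite{SM}. However, for $k\geq 3$ the strata in this model are realization spaces of arbitrary matroids, which makes it hard to use for computing homology. The aim of this paper is to compute the torsion without using these strata.

To state the results we introduce several power series. Fix a prime $p$ and put
\begin{equation}\label{series}
\Pi_i=\prod_{j=0}^{i-1}\frac{1+s^{2p^j-1}}{1-s^{2p^{j+1}-2}},\qquad
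L_i=s^{2p^i-2}\,\Pi_i,\qquad
B_i=\prod_{j=0}^{i-1}\frac{1+s\,q^{p^j}}{1-s^2q^{p^{j+1}}}.
\end{equation}
For $i\geq 1$ let $\Theta_i$ be the linear operator on power series in $s,q$ given by
\begin{equation}\label{theta}
\Theta_i(s^dq^j)=(s^dq^j)^{p^i}\cdot
\begin{cases}
s^{p^i-1}\,\Pi_i, & d \text{ odd},\\[1mm]
\dfrac{s^{2p^{i-1}-1}+s^{2p^i-2}}{1-s^{2p^i-2}}\,\Pi_{i-1}, & d\text{ even}.
\end{cases}
\end{equation}
Define $g_i=\sum g_{i,d,j}\,s^dq^j$, $i\geq 1$, by the recursion
\begin{equation}\label{rec}
g_i+\Theta_1(g_{i-1})+\cdots+\Theta_{i-1}(g_1)=L_i\,(B_i-1).
\end{equation}
Let $\epsilon_d(y)=1+y$ for odd $d$ and $\epsilon_d(y)=1+y+\cdots+y^{p-1}$ for even $d$. The series $\Phi_k$ are defined by
\begin{equation}\label{Phi}
\sum_{k\geq 0}\Phi_k(s,q)\,z^k=\frac{1}{1-z}\prod_{i\geq 1}\prod_{d,j}\epsilon_d\big(s^dq^jz^{p^i}\big)^{g_{i,d,j}}.
\end{equation}

Denote by $X_k$ the union of the spaces $X_{k,k}\subset X_{k+1,k}\subset X_{k+2,k}\subset\cdots$. Our first result holds for all $n$, $k$ and $p$.

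\begin{thm}\label{main1}
\begin{enumerate}
\item For any $k$ and any prime $p$,
\[
\sum_i\dim H_i(X_k;\Z_p)\,t^i=\Phi_k(t,t^2).
\]
\item For $n\geq 2k$, the map $H_i(X_{n,k};\Z)\to H_i(X_k;\Z)$ is an isomorphism for $i\leq n$.
\end{enumerate}
\end{thm}

The second variable of $\Phi_k$ records the value of $n$ at which a class appears. For a $k$-element subset $I\subset\{1,\ldots,n\}$, let $\Gamma_I$ be the graph on $\{1,\ldots,n\}$ with the edges $\{v,w\}$, where $v<w$, $v\notin I$ and $w\in I$. For a set $F$ of edges, let $r(F)$ be the number of edges in a spanning forest of $F$. Put
\[
\chi_{n,k}(q)=\sum_{I}\ \sum_{F\subset \Gamma_I}(-1)^{r(F)}(q-1)^{|F|-r(F)}.
\]
For a series $f(s,q)$, we denote by $[f]_{m}$ the sum of its terms of degree at most $m$ in $s$.

\begin{thm}\label{main2}
Let $n\geq 2k\geq 2$, and assume that $k<p^2$ or $k\leq 7$. Put $\Psi=[\Phi_k]_{n-2}$. Then
\[
\sum_i\dim H_i(X_{n,k};\Z_p)\,t^i=\Psi(t,t^2)+(-t)^{n-1}\big(\chi_{n,k}(t^2)-\Psi(-1,t^2)\big).
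\]
\end{thm}

This gives the homology of $X_{n,k}$ over every field for $k\leq 7$ and all $n$. In particular, it covers all Grassmann manifolds with $n\leq 15$.

\begin{thm}\label{main3}
Let $n\geq 2k\geq 2$ and $k<p^2$. Then $H_i(X_{n,k};\Z_{(p)})\cong\Z_{(p)}^{\beta_i}\oplus\Z_p^{\tau_i}$, where
\[
\sum_i\tau_i\,t^i=\Big[\frac{\Phi_k-1}{1+s}\Big]_{n-2}(t,t^2),\qquad
\sum_i\beta_i\,t^i=1+(-t)^{n-1}\big(\chi_{n,k}(t^2)-1\big).
\]
\end{thm}

Thus, for all $n$ and $k$, the integral homology is determined away from the primes $p\leq\sqrt{k}$. The first new complete family is the following.

\begin{cor}\label{k3}
For $n\geq 6$, the torsion subgroup of $H_*(G_{n,3}/T^n;\Z)$ is the direct sum of:
\begin{itemize}
\item a group $\Z_2$ in degree $2r+3m$ for all $r,m\geq 1$ such that $2r+m\leq n-2$;
\item a group $\Z_3$ in degree $4r+8m$ for all $r,m\geq 1$ such that $4r+2m\leq n-2$;
\item a group $\Z_3$ in degree $4r+8m+3$ for all $r\geq 1$, $m\geq 0$ such that $4r+2m\leq n-3$.
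\end{itemize}
\end{cor}

We want to emphasize what remains open. If $k\geq\max(p^2,8)$, we do not determine the mod $p$ homology in degrees greater than $n$. Remark~\ref{sharp} shows that the spectral sequence on which our method rests ceases to degenerate exactly at this value of $k$. We determine the orders of the cyclic summands only for $k<p^2$.

Our approach is as follows. The direct sum of subspaces makes the collection of all $X_{n,k}$ a commutative algebra. We show that it is obtained from the algebra of Borel constructions by taking the coinvariants of $K=\C P^\infty$ in the category of commutative algebras. For $n\to\infty$ this yields the coinvariants of $K$ acting on $\coprod_kBU(k)$. The indecomposables of the latter algebra can be computed, and they give the right hand side of~\eqref{rec}. We recover the algebra from its indecomposables using transfers and iterated bar constructions. All these objects carry a weight filtration. Together with the symmetry $X_{n,k}\cong X_{n,n-k}$, it allows us to return to finite $n$.

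Several ideas come from earlier work. Proposition~\ref{graph} is a filtered form of a theorem of Hughes and Swartz~\cite{HS}, and it is proved by their deletion--contraction method. Lawson~\cite{L} related orbit spaces of representations to their Borel constructions by means of the Bott element. Arone and Lesh~\cite{AL} compared the rank filtration in $K$-theory with the filtration by symmetric products. The use of the double coset formula for unitary groups follows Schwede~\cite{Sch2}. The weight filtration is modelled on the even filtration of~\cite{HRW}.

\section{The weight filtration for the $T^n$-action on $G_{n,k}$}

Throughout the paper, colimits and tensor products are derived, and \emph{algebra} means $E_\infty$-algebra. We denote by $\Sym N=\oplus_m (N^{\otimes m})_{h\Sigma_m}$ the free algebra, and by $\mathrm S(W)$ the ordinary symmetric algebra of a module $W$. The ring of coefficients $\Lambda$ is $\Z_{(p)}$ or the field $\F=\Z_p$.

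\subsection{Filtered complexes}
By a \emph{filtered complex} $F$ we mean a sequence $\cdots\to F^1\to F^0$ in the derived $\infty$-category of $\Lambda$, such that $F^j$ has no homology in degrees less than $2j$. Put
\[
uF=F^0,\qquad \gr F=\bigoplus_{j}\,(F^j/F^{j+1})[-2j].
\]
The functors $u$ and $\gr$ preserve colimits and are symmetric monoidal, see~\cite[\S 3]{Ra}. We call $j$ the \emph{weight}, and we call the homological degree in $\gr F$ the \emph{level}. A class of level $d$ and weight $j$ is counted by the monomial $s^dq^j$, and its \emph{degree} is $d+2j$. We say that a complex has level $\geq d$ if its homology vanishes in the lower levels.

There is a convergent \emph{weight spectral sequence} $H_*(\gr F)\Rightarrow H_*(uF)$. Its $r$-th differential raises the weight by $r$ and lowers the level by $2r+1$, where $r\geq 1$. A map which is an equivalence on $\gr$ is an equivalence.

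A space $Y$ is \emph{even} if its integral homology is free, of finite type and concentrated in even degrees. For such $Y$, let $\nu Y$ be the filtered complex with $F^j=\tau_{\geq 2j}C_*(Y;\Lambda)$. By the K\"unneth formula, the functor $\nu$ is symmetric monoidal. We have $u\nu Y=C_*(Y)$, while $\gr\nu Y=H_*(Y)$ is concentrated in level $0$.

\subsection{The filtered complex of an orbit space}
Let $S$ be a set with $n\geq1$ elements and $T=T^S$. For partitions of $S$ we write $\pi\leq\pi'$ if $\pi$ refines $\pi'$. Let $T_\pi\subset T$ be the subtorus of the elements which are constant on the blocks of $\pi$.

\begin{defn}
A finite $T$-complex $Z$ is said to be \emph{regular} if all its stabilizers are of the form $T_\pi$, and the Borel constructions $Z(\pi,\pi')=(Z^{T_\pi})_{h(T/T_{\pi'})}$ are even for all $\pi\leq\pi'$.
\end{defn}

The pairs $\pi\leq\pi'$ form a poset, with an arrow $(\pi,\pi')\to(\rho,\rho')$ if $\pi\leq\rho\leq\rho'\leq\pi'$. The spaces $Z(\pi,\pi')$ form a diagram on it, and we put
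\[
\cC(Z)=\colim_{\pi\leq\pi'}\ \nu Z(\pi,\pi').
\]
For a pointed $Z$ we put $\tilde\cC(Z)=\cC(Z)/\cC(pt)$. We will use the following observation twice:
\begin{equation}\label{obs}
\begin{array}{l}
\text{if $D(\pi,\pi')=D'(\pi')$ for $\pi\geq\sigma$, and $D(\pi,\pi')=0$ otherwise,}\\
\text{then $\colim D\simeq D'(\sigma)$.}
\end{array}
\end{equation}
Indeed, the colimit can be taken over the pairs $\sigma\leq\pi\leq\pi'$, the projection $(\pi,\pi')\mapsto\pi'$ is cofinal, and $\sigma$ is the terminal object of its target.

\begin{lem}\label{model}
Let $Z$ be regular. Then $u\cC(Z)\simeq C_*(Z/T)$. The complex $\gr\cC(Z)$ is equivalent to a complex of free modules which is concentrated in the levels $0,\ldots,n-1$ and is finitely generated in each weight.
\end{lem}
\begin{proof}
The projections $Z(\pi,\pi')\to Z/T$ give a map $\colim C_*(Z(\pi,\pi'))\to C_*(Z/T)$. Both sides are compatible with attaching equivariant cells, so it is enough to consider $Z=T/T_\sigma$. In this case $Z(\pi,\pi')=B(T_\sigma/T_{\pi'})$ for $\pi\geq\sigma$, and it is empty otherwise. Thus~\eqref{obs} applies.

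The poset of pairs is the edgewise subdivision of the poset of partitions. Hence $\gr\cC(Z)$ is computed by the complex which has in level $m$ the sum of the modules $H_*(Z(\pi_0,\pi_m))$ over all chains $\pi_0<\cdots<\pi_m$. Such chains exist only for $m\leq n-1$.
\end{proof}

If $Z'\subset Z$ and $Z/Z'$ are all regular, then the homology sequences of the pairs of Borel constructions are short exact. Therefore $\cC(Z)/\cC(Z')\simeq\tilde\cC(Z/Z')$.

\subsection{Representation spheres}
Let $\Gamma$ be a graph on $S$, possibly with loops and multiple edges. Orient its edges. Let $V_\Gamma$ be the sum of the characters $t_vt_w^{-1}$ over the edges $vw$, and let $S^\Gamma$ be the one-point compactification of $V_\Gamma$. It is regular by the Thom isomorphism.

\begin{prop}\label{graph}
The homology of $\gr\tilde\cC(S^\Gamma)$ is concentrated in the level $r(\Gamma)$. If $\Gamma$ has an edge, it vanishes in weight $0$. Its Euler characteristic, graded by weight, is
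\[
\sum_{F\subset\Gamma}(-1)^{r(F)}(q-1)^{|F|-r(F)}.
\]
\end{prop}
\begin{proof}
We use induction on the number of edges. If $\Gamma$ consists of $m$ loops, then by~\eqref{obs} the homology is $\Lambda$, in level $0$ and weight $m$.

Otherwise, let $e=vw$ be an edge which is not a loop, and let $T'=\{t_v=t_w\}$. There is a cofibre sequence $(T/T')_+\wedge S^{\Gamma-e}\to S^{\Gamma-e}\to S^\Gamma$. The reduced diagram of the first space vanishes unless $v$ and $w$ lie in the same block of $\pi$. On the remaining pairs it is the diagram of the contracted graph $\Gamma/e$. We obtain a cofibre sequence
\[
\tilde\cC(S^{\Gamma/e})\to\tilde\cC(S^{\Gamma-e})\to\tilde\cC(S^{\Gamma}).
\]
The formula for the Euler characteristic follows by separating the sets $F$ which contain $e$.

If $e$ is not a bridge, then both smaller graphs have an edge, and the first two terms have the levels $r(\Gamma)-1$ and $r(\Gamma)$. The statement follows.

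If $e$ is a bridge, then both terms have the level $r(\Gamma)-1$. So for each of them the homology of $\gr$ is naturally the homology of $u$. Some circle in $T$ rotates the coordinate $e$ and fixes the other coordinates. Hence $S^\Gamma/T$ has the smash factor $[0,\infty]$ and is contractible. By Lemma~\ref{model} the first map is an equivalence on $u$, and therefore on $\gr$. Thus $\gr\tilde\cC(S^\Gamma)=0$.
\end{proof}

\subsection{The Schubert cells}
An element of $T$ fixes a subspace $V$ if and only if $V$ is the sum of its intersections with the eigenspaces of this element. Hence the stabilizers on $G_{n,k}$ are of the form $T_\pi$. The Schubert cells are the representations $V_{\Gamma_I}$. It follows that any closed union of Schubert cells is regular, and so is the quotient of one such union by another. Put
\[
\cX_{a,c}=\cC(G_{a+c,a}).
\]
By Proposition~\ref{graph}, the Euler characteristic of $\gr\cX_{k,n-k}$ is $\chi_{n,k}(q)$.

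Let $a,c\geq 1$. The conditions $V\subset\C^{a+c-1}$ and $V\supset\C^1$ define maps $\cX_{a,c-1}\to\cX_{a,c}$ and $\cX_{a-1,c}\to\cX_{a,c}$. Together with $\cX_{a-1,c-1}$ they form a square. We denote its total cofibre by $\cA_{a,c}$.

\begin{cor}\label{square}
The homology of $\gr\cA_{a,c}$ is concentrated in the level $a+c-1$ and in positive weights.
\end{cor}
\begin{proof}
The cells which satisfy neither of the two conditions are those with $1\notin I$ and $a+c\in I$. For these cells the graph $\Gamma_I$ is connected.
\end{proof}

\section{The orbit spaces as an algebra of coinvariants}

\subsection{Coinvariants}
Let $K=BS^1$, which we regard as the group of Hermitian lines. Then $\nu K$ is a cocommutative bialgebra, and its modules form a symmetric monoidal category, see~\cite[\S 2.2]{Ra}. We call them $K$-modules, and we call the algebras in this category $K$-algebras. For a $K$-module $N$ put $N_{hK}=\Lambda\otimes_{\nu K}N$.

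The functor which gives an algebra the trivial action has a left adjoint $A\mapsto A_K$, the \emph{algebra of coinvariants}. It preserves colimits, and
\[
(\Sym N)_K\simeq\Sym(N_{hK}).
\]
Any algebra is the realization of its simplicial bar resolution by free algebras, so these two properties determine $A_K$. In particular, the coinvariants commute with $u$, with $\gr$, and with the passage from spaces to chains.

We consider two $K$-algebras. The first one is
\[
\cP=\bigoplus_{a\geq 0}\nu BU(a).
\]
The product is the direct sum of Hermitian spaces, and $K$ acts by the tensor product. The grading by $a$ is called the \emph{rank}. We put
\[
\cR=\cP_K.
\]
Then $\cR_1=(\nu K)_{hK}=\Lambda$. Let $b$ be its generator, and let $\bar\cR_a$ be the cofibre of $b:\cR_{a-1}\to\cR_a$.

The second algebra is graded by the rank and by the groupoid of finite sets under disjoint union:
\[
\cM(S)=\bigoplus_a\nu\big(G_a(\C^S)_{hT^S}\big).
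\]
The space $G_a(\C^S)_{hT^S}$ classifies the families of lines $(\ell_v)_{v\in S}$ together with a subspace $V\subset\oplus_v\ell_v$ of dimension $a$. The product and the action are again given by the direct sum and the tensor product. For a partition $\rho$ of $S$ we write $A(\rho)=\otimes_{J\in\rho}A(J)$.

\begin{prop}\label{coinv}
There are equivalences $\cM_K(S)_a\simeq\cC(G_a(\C^S))$. Under them, the product is induced by the direct sum of subspaces.
\end{prop}
\begin{proof}
Let $A$ be a $K$-algebra with $A(\emptyset)=\Lambda$. For a partition $\rho$ put
\[
A^\sharp(\rho)=\colim_{\pi\leq\pi'}A(\pi\wedge\rho)_{hK^{\pi'}}.
\]
Here $K^{\pi'}$ has one factor for each block of $\pi'$, and this factor acts diagonally on the blocks of $\pi\wedge\rho$ which lie in it. The map $A\to A_K$ and the multiplication give a map $A^\sharp(\rho)\to A_K(\rho)$, natural in $A$ and $\rho$.

Both sides commute with realizations of simplicial algebras. For $A=\Sym N$ we have $A(\pi\wedge\rho)=\oplus_{\sigma\leq\pi\wedge\rho}N(\sigma)$. So~\eqref{obs} gives
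\[
A^\sharp(\rho)\simeq\bigoplus_{\sigma\leq\rho}N(\sigma)_{hK^\sigma}=A_K(\rho).
\]
Thus the map is an equivalence for all $A$.

Now let $A=\cM$ and $G=\coprod_aG_a(\C^S)$. Then $\cM(\pi\wedge\rho)=\nu\big((G^{T_{\pi\wedge\rho}})_{hT}\big)$ and $K^{\pi'}=BT_{\pi'}$. The torus $T_{\pi'}$ is a direct factor of $T$, and it acts trivially on $G^{T_{\pi\wedge\rho}}=(G^{T_\rho})^{T_\pi}$. Hence $\cM(\pi\wedge\rho)_{hK^{\pi'}}\simeq\nu\big(G^{T_\rho}(\pi,\pi')\big)$. Therefore $\cM_K(\rho)\simeq\cC(G^{T_\rho})$, naturally in $\rho$. This proves both statements.
\end{proof}

\subsection{The limit $n\to\infty$}

\begin{prop}\label{limit}
There are equivalences $\colim_c\cX_{a,c}\simeq\cR_a$, compatible with the products. In particular $H_*(u\cR_a)\cong H_*(X_a)$, and the maps $\cX_{a-1,c}\to\cX_{a,c}$ converge to the multiplication by $b$.
\end{prop}
\begin{proof}
Let $\cM_0$ be the part of $\cM$ of rank $0$. It is the free algebra on the module $\nu K$, placed on the one-element set. Place $\cP$ on the empty set and put $\cM'=\cP\otimes\cM_0$. Forgetting the embedding $V\subset\oplus\ell_v$ gives a map of $K$-algebras $\cM\to\cM'$. It is an equivalence on $\gr$ in weight $j$ and rank $a$ as soon as $|S|\geq a+j$. We have $\cM'_K(S)=\cR$ for all $S$. So we obtain maps $\cM_K(S)\to\cR$ which are compatible with the products.

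Let $\mathcal I$ be the category of finite sets and injections. A module $A$ over the free algebra on $\Lambda$, placed on the one-element set, is the same as a diagram on $\mathcal I$. Let $\Tot A$ be the colimit of $A$ over the groupoid of finite sets. Then
\[
\Tot A\otimes_{\Sym\Lambda}\Lambda\simeq\colim_{\mathcal I}A,
\]
where the generator of $\Sym\Lambda$ is sent to $1$. This is checked on free modules. We also recall B\"okstedt's lemma~\cite[Lemma 2.2.2.2]{DGM}: if all injections between the sets with at least $n$ elements induce $m$-connected maps, then $A(\{1,\ldots,n\})\to\colim_{\mathcal I}A$ is $m$-connected.

For $A=\cM$ or $\cM'$, consider the $K$-algebra
\[
A^\infty=\Tot A\otimes_{\Sym\nu K}\Lambda,
\]
which is defined by the augmentation $\nu K\to\Lambda$. If we forget the action, the base point of $K$ gives a map $\Sym\Lambda\to\Sym\nu K$. Hence $A^\infty$ is obtained from $\colim_{\mathcal I}A$ by base change. B\"okstedt's lemma, applied in each weight and rank, shows that $\colim_{\mathcal I}\cM\simeq\colim_{\mathcal I}\cM'$. So $\cM^\infty\to\cM'^{\infty}$ is an equivalence of $K$-algebras.

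Since the coinvariants preserve pushouts, $(A^\infty)_K\simeq\colim_{\mathcal I}A_K$. Therefore
\[
\colim_{\mathcal I}\cM_K\simeq\colim_{\mathcal I}\cM'_K\simeq\cR.
\]
Finally, by Corollary~\ref{square}, the complex $\gr(\cX_{a,c}/\cX_{a,c-1})$ has level $\geq c$. So B\"okstedt's lemma identifies the left hand side in rank $a$ with $\colim_c\cX_{a,c}$.
\end{proof}

The next statement is the place where we use the symmetry $G_{n,k}\cong G_{n,n-k}$.

\begin{cor}\label{compare}
The cofibre of $\cX_{k,n-k}\to\cR_k$ has an exhaustive increasing filtration with quotients $\cE_c$, $c>n-k$. For each $c$ there is a cofibre sequence
\[
\cE_c\to\bar\cR_c\to\cE'_c,
\]
in which $\gr\cE'_c$ has level $\geq c+k$ and positive weights.
\end{cor}
\begin{proof}
Put $\cE_c=\cX_{k,c}/\cX_{k,c-1}$. Passing to orthogonal complements identifies $\cE_c$ with $\cX_{c,k}/\cX_{c-1,k}$. By Proposition~\ref{limit}, the colimit of $\cX_{c,a}/\cX_{c-1,a}$ over $a$ is $\bar\cR_c$. So $\cE'_c$ is built from the complexes $\cA_{c,a}$ with $a>k$, and Corollary~\ref{square} applies.
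\end{proof}

\section{The indecomposables of the algebra $\cR$}

\subsection{Derived indecomposables}
Let $A$ be an algebra graded by rank, with $A_0=\Lambda$. Denote by $QA$ its derived indecomposables, that is, its topological Andr\'e--Quillen homology. We use the following standard facts, see~\cite{BM},~\cite{GKRW}.
\begin{itemize}
\item[(Q1)] The functor $Q$ is left adjoint to the trivial square-zero extension. In particular, it takes tensor products to sums, and $Q(A_K)\simeq(QA)_{hK}$.
\item[(Q2)] The algebra $A$ has a natural multiplicative filtration, finite in each rank, whose associated graded algebra is $\Sym(QA)$.
\item[(Q3)] In positive ranks, $QA\simeq\colim_m A^{(m)}[-m]$. Here $A^{(0)}=A$ and $A^{(m+1)}=\Lambda\otimes_{A^{(m)}}\Lambda$ are the iterated bar constructions.
\end{itemize}

Let $Sp^a$ be the $a$-th symmetric product of the sphere spectrum. For the polynomial ring $\F[b]=C_*(\N)$, the fact (Q3) gives $H_*(Q\F[b])_a=H_*(Sp^a/Sp^{a-1})$. By Nakaoka's theorem~\cite{N}, see also~\cite[\S 4]{MP}, this group vanishes unless $a=p^i$. For $a=p^i$ it is dual to the span of the admissible monomials of length $i$ in the Steenrod algebra which do not end with the Bockstein operation. We denote this graded vector space by $\mathbf L_i$. Its Poincar\'e series is $L_i$.

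\subsection{The computation of $Q\cR$}
In this subsection $\Lambda=\F$. Put $R=\gr\cR$ and $H=H_*(K)$. Then $H$ is the algebra of divided powers, with the basis $\gamma_r$ of weight $r$, and $\gr\cP=\mathrm S(H)$. Thus $R=\mathrm S(H)_K$. Let
\[
H^{(i)}=H/(\gamma_1,\gamma_p,\ldots,\gamma_{p^{i-1}}).
\]

\begin{lem}\label{frob}
The $H$-module $H_*(Q\mathrm S(H))_a$ is $\mathbf L_i\otimes H^{(i)}$ for $a=p^i$. It is zero if $a$ is not a power of $p$.
\end{lem}
\begin{proof}
Let $O$ be a commutative $\F$-algebra. Consider the functor $W\mapsto H_*(Q\mathrm S_O(W))_a$ on free $O$-modules. By (Q1) it preserves direct sums. Its value on $O$ is $H_*(Q\F[b])_a\otimes O$. An element $x\in O$ acts on this value as $x^a$, since it acts on $\mathrm S_O(O)$ through the grading by rank. Hence the functor vanishes unless $a=p^i$. For $a=p^i$ it is the tensor product of $\mathbf L_i$ with the $i$-th Frobenius twist.

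Take $O=\F[x]/(x^m)$ for all $m$. An action of $H$ is determined by the action of the group-like element $\sum\gamma_rx^r$. On $\mathrm S_O(H\otimes O)$ this element acts by the automorphism induced from $H\otimes O$. So it acts on the Frobenius twist of $H$ as $\sum\gamma_rx^{rp^i}$. This is the module $H^{(i)}$.
\end{proof}

\begin{prop}\label{cells}
The complex $(Q\cR)_a$ vanishes unless $a=p^i$. For $a=p^i$, the Poincar\'e series of $H_*(QR)_a$ is $L_iB_i$, and the weight spectral sequence of $(Q\cR)_a$ degenerates.
\end{prop}
\begin{proof}
Since $H=\otimes_{j\geq 0}\F[\gamma_{p^j}]/(\gamma_{p^j}^p)$, the space $\Tor^H(\F,H^{(i)})$ has the Poincar\'e series $B_i$. Moreover, the augmentation $H^{(i)}\to\F$ embeds it into $\Tor^H(\F,\F)$.

The maps $BU(a)\to pt$ give a map of $K$-algebras $\cP\to\F[b]$, with the trivial action on the target. By (Q1) it induces a map
\begin{equation}\label{toSP}
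(Q\cR)_a\to (Q\F[b])_a\otimes\F_{hK}.
\end{equation}
Consider the spectral sequence $\mathbf L_i\otimes\Tor^H(\F,H^{(i)})\Rightarrow H_*(QR)_a$. Its $E^2$-term embeds into the $E^2$-term of the corresponding spectral sequence for the target, and the latter degenerates. So the former degenerates as well. This gives the Poincar\'e series, and it shows that~\eqref{toSP} is injective on the homology of $\gr$.

We have $u\F_{hK}=C_*(K(\Z,3))$. By Cartan~\cite{C}, the Poincar\'e series of $K(\Z,3)$ is
\[
\prod_{j\geq 0}\frac{1+t^{2p^j+1}}{1-t^{2p^{j+1}+2}},
\]
which is also the series of $\Tor^H(\F,\F)$ by degree. Hence the weight spectral sequence of the target of~\eqref{toSP} degenerates. By injectivity, so does that of the source.
\end{proof}

The part of $R$ of weight $0$ is the polynomial ring in $b$. Put $\bar R=R\otimes_{\F[b]}\F$. It is an algebra, and $\bar R_a=\gr\bar\cR_a$. By (Q1), $Q\bar R$ is the part of $QR$ of positive weight. So we obtain:

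\begin{cor}\label{cellsbar}
The homology of $Q\bar R$ is concentrated in the ranks $p^i$, $i\geq 1$, where its Poincar\'e series is $L_i(B_i-1)$. In rank $a$ it has level $\geq 2a-1$ and positive weights. In rank $p$ and level $2p-1$ it is spanned by one class $x$.
\end{cor}

\subsection{The proof of Theorem~\ref{main1}(2)}
By Corollary~\ref{cellsbar} and (Q2), the homology of $\bar R_c$ lies in degrees $\geq 2c+1$ for $c\geq 1$. The homology of $\gr\cE'_c$ lies in degrees $\geq c+k+2$. For $c>n-k\geq k$, it follows from Corollary~\ref{compare} that the homology of $u\cE_c$ lies in degrees $\geq c+k+1\geq n+2$.

Hence $H_i(X_k,X_{n,k};\Z_p)=0$ for $i\leq n+1$ and all $p$. The same holds with $X_{n',k}$ in place of $X_k$, for any $n'\geq n$. These are finite complexes, so the corresponding integral groups vanish too. It remains to pass to the limit over $n'$. \qed

\section{The homology groups of $X_k$}

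In this section $\Lambda=\F$, and we prove Theorem~\ref{main1}(1). Let
\[
\cH=\bigoplus_aH_*(X_a)=H_*(u\cR).
\]
By Theorem~\ref{main1}(2), each summand is of finite type. We say that a graded commutative ring is \emph{truncated} if it is a tensor product of exterior algebras on generators of odd degree and of algebras $\F[y]/(y^p)$ on generators of positive even degree. We first show that $\cH/(b)$ is truncated, and then we count its generators.

\subsection{The transfer}
For a compact Lie group $G$, let $E_G$ be the universal $G$-complex for the family of abelian subgroups. Thus $E_G^A$ is contractible if $A$ is abelian, and it is empty otherwise. The restriction of $E_G$ to a subgroup $G'$ is a model for $E_{G'}$, and $E_G\times E_{G'}$ is a model for $E_{G\times G'}$.

\begin{lem}\label{universal}
The space $X_a$ is homotopy equivalent to $E_{U(a)}/U(a)$. The product in $\cH$ is induced by the inclusions $U(a)\times U(a')\subset U(a+a')$.
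\end{lem}
\begin{proof}
Let $Z$ be the union over $n$ of the quotients by $T^n$ of the Stiefel manifolds of $a$-frames in $\C^n$. Then $Z/U(a)=X_a$. A point of $Z$ is a sequence $(h_1,h_2,\ldots)$ of positive semidefinite operators on $\C^a$ of rank at most $1$, almost all zero, with $\sum h_v=1$.

A subgroup which fixes such a point preserves a spanning family of lines, so it is abelian. Conversely, an abelian subgroup fixes the projections $e_1,\ldots,e_a$ onto the lines of a common orthonormal eigenbasis. The homotopy
\[
\big((1-t)h_1,\ldots,(1-t)h_n,\,te_1,\ldots,te_a\big)
\]
contracts those of its fixed points which are supported in the first $n$ places. Thus $Z$ is a model for $E_{U(a)}$. The second statement holds because equivariant maps to $E_G$ are unique up to homotopy.
\end{proof}

We recall the transfer for orbit spaces~\cite{O},~\cite{LMM}. Let $Z$ be a $G$-complex. The groups $H^*(Z/G')$, $G'\subset G$, are represented by the Eilenberg--MacLane $G$-spectrum with constant coefficients. So they have transfer maps, which are natural, transitive and compatible with external products. The transfer from $G'$ to $G$ vanishes if $G'$ has an infinite Weyl group in $G$. The double coset formula expresses $\mathrm{res}^G_{G''}\circ\mathrm{tr}^G_{G'}$ as a sum over the orbit type components of $G''\backslash G/G'$. Each term is a restriction to a stabilizer followed by the transfer to $G''$, and it is multiplied by the internal Euler characteristic of the component. For these facts see~\cite[IV.6]{LMS},~\cite[Chapter 3]{Sch1}.

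\begin{prop}\label{hopf}
There is an isomorphism $\cH\cong\F[b]\otimes\cH/(b)$ of $\F[b]$-algebras, which preserves the rank and the degree.
\end{prop}
\begin{proof}
The maps dual to the transfers for $U(a)\times U(a')\subset U(a+a')$ define a coassociative coproduct on $\cH$. We check that it is multiplicative.

Apply the double coset formula to the subgroups $G'=U(a)\times U(m-a)$ and $G''=U(c)\times U(m-c)$ of $U(m)$. If a point of the Grassmannian $U(m)/G'$ is not fixed by the centre of $G''$, then its stabilizer has an infinite Weyl group in $G''$. Such points do not contribute. The fixed points of the centre form the finitely many orbits $G_i(\C^c)\times G_{a-i}(\C^{m-c})$, and each of these contributes with the coefficient $1$. The resulting identity says exactly that the coproduct is multiplicative.

Thus $\cH$ is a connected commutative Hopf algebra. Its part of degree $0$ is $\F[b]$, and this is a retract of $\cH$ as a Hopf algebra. Hence the coproduct, followed by the two projections, gives the required isomorphism.
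\end{proof}

\subsection{The group completion}
We have $u\cR=C_*(Y)$, where $Y$ is the colimit over $BK$ of $\coprod_aBU(a)$ in the category of $E_\infty$-spaces. The group completion preserves colimits. So the spectrum of $Y$ is $E=ku_{hK}$. It is connective and of finite type, and $\pi_0E=\Z$. The next lemma rests on the connective form of the well known computation of the twisted $K$-theory of $S^3$, and we claim no novelty for it.

\begin{lem}\label{gem}
The spectrum $E$ is a sum of Eilenberg--MacLane spectra.
\end{lem}
\begin{proof}
The spectrum $E$ is the Thom spectrum of the infinite loop map $K(\Z,3)=BK\to BGL_1(ku)$. The generator $S^3\to K(\Z,3)$ is a loop map. So its Thom spectrum $E'$ is an associative ring spectrum, and $E$ is a module over it, see~\cite{AB}. The spectrum $E'$ is the cofibre of the Bott map $\Sigma^2ku\to ku$. Hence $E'\simeq H\Z$.
\end{proof}

We use two facts due to Cartan~\cite{C}. Let $\pi$ be a finitely generated abelian group and $m\geq 1$. Then the Pontryagin ring $H_*(K(\pi,m))$ is truncated, and $\Tor^{H_*(K(\pi,m))}(\F,\F)$ has the same Poincar\'e series as $H_*(K(\pi,m+1))$.

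\begin{cor}\label{trunc}
The ring $\cH/(b)$ is truncated and of finite type.
\end{cor}
\begin{proof}
By Proposition~\ref{hopf}, it is isomorphic to $\cH/(b-1)$ as a ring graded by degree. By the group completion theorem, the latter is the homology of the unit component of $\Omega^\infty E$. It remains to apply Lemma~\ref{gem}.
\end{proof}

We choose the generators of $\cH/(b)$ to be homogeneous in rank and degree. Let $f_a(t)$ be the Poincar\'e series of the generators of rank $a$. It remains to prove that $f_{p^i}=g_i(t,t^2)$ for $i\geq 1$, and that all other $f_a$ vanish.

\subsection{The iterated bar constructions}
If $A$ is truncated, then $\Tor^A(\F,\F)$ is truncated as well. By~\cite{C}, a generator of $A$ of degree $d$ and rank $a$ gives the following generators of it, where $j\geq 0$:
\begin{equation}\label{tor}
(\text{degree},\text{rank})=
\begin{cases}
\big(p^j(d+1),\,p^ja\big), & d\text{ odd},\\
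(d+1,\,a)\ \text{ and }\ \big(p^j(pd+2),\,p^{j+1}a\big), & d\text{ even}.
\end{cases}
\end{equation}
The polynomial generator $b$ gives one generator of degree $1$ and rank $1$.

\begin{lem}\label{bar}
Let $\cH^{(m)}=H_*((u\cR)^{(m)})$. For $m\geq 1$ the ring $\cH^{(m)}$ is truncated, and its generators are obtained from those of $\cH^{(m-1)}$ by these rules.
\end{lem}
\begin{proof}
Filter $C_*(Y)$ increasingly by rank. The augmentation induced by $Y\to pt$ is a filtered map. On the associated graded algebra it kills all positive ranks. So for $m\geq 1$, the algebra $C_*(B^mY)=C_*(\Omega^\infty\Sigma^mE)$ has a multiplicative filtration whose associated graded algebra is $(u\cR)^{(m)}$. We obtain two multiplicative spectral sequences
\[
\Tor^{\cH^{(m-1)}}(\F,\F)\Rightarrow\cH^{(m)},\qquad \cH^{(m)}\Rightarrow H_*(B^mY).
\]

We prove the lemma by induction, together with the statement that $\cH^{(m)}$ and $H_*(B^mY)$ have the same Poincar\'e series by degree. Truncated rings with the same Poincar\'e series are isomorphic. So Cartan's second fact shows that $\Tor^{\cH^{(m-1)}}(\F,\F)$ has the Poincar\'e series of $H_*(B^mY)$. For $m=1$ we use here Proposition~\ref{hopf} and the proof of Corollary~\ref{trunc}.

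Hence both spectral sequences degenerate. The second one shows that the $p$-th powers of the homogeneous elements of positive degree vanish in $\cH^{(m)}$. Then the first one shows that $\cH^{(m)}$ is the truncated ring on any homogeneous lifts of the generators of $\Tor$.
\end{proof}

\subsection{The proof of Theorem~\ref{main1}(1)}
By (Q3) and Lemma~\ref{bar}, a basis of $H_*(Qu\cR)$ is obtained as follows: iterate the rules~\eqref{tor} $m$ times, lower the degrees by $m$, and let $m\to\infty$.

Start from a generator of $\cH/(b)$ of degree $d$ and rank $a$. A descendant of rank $p^ia$ is obtained by suspensions and by $i$ steps which multiply the rank by $p$. The $l$-th such step is applied to a class of some even degree $2r_l$. It is either a divided $p$-th power, and then we put $\varepsilon_l=0$, or the passage to the degree $2pr_l+2$ in the next bar construction, and then we put $\varepsilon_l=1$. It raises the lowered degree by $2(p-1)r_l+\varepsilon_l$. The sequences which occur are those with
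\[
2r_1+\varepsilon_1>d,\qquad r_{l+1}\geq pr_l+\varepsilon_l,
\]
and each of them occurs once.

Write $r_{l+1}=pr_l+\varepsilon_l+c_l$, where $c_l\geq 0$. The total increase of the degree is
\[
(2p^i-2)\,r_1+\sum_{l=1}^{i}(2p^{i-l}-1)\,\varepsilon_l+\sum_{l=1}^{i-1}(2p^{i-l}-2)\,c_l .
\]
The summation over $c_1,\ldots,c_{i-1}$ and $\varepsilon_2,\ldots,\varepsilon_i$ gives the factor $\Pi_{i-1}$. The summation over $r_1$ and $\varepsilon_1$ then shows that the descendants of rank $p^ia$ have the Poincar\'e series $\Theta_i(s^d)$, taken at $s=t$.

The descendants of $b$ form a basis of $H_*(Q\F[b])$. Each generator is its own descendant. So Proposition~\ref{cells} implies that $f_a=0$ unless $a=p^i$ with $i\geq 1$, and that
\[
f_{p^i}+\Theta_1(f_{p^{i-1}})+\cdots+\Theta_{i-1}(f_p)=L_i(t)\big(B_i(t,t^2)-1\big).
\]
The operators $\Theta_i$ commute with the substitution $q=s^2$. Therefore $f_{p^i}=g_i(t,t^2)$ by~\eqref{rec}. The theorem now follows from Proposition~\ref{hopf} and Corollary~\ref{trunc}. \qed

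\medskip

Note that, by Proposition~\ref{hopf}, we have also proved:
\begin{equation}\label{lower}
\sum_i\dim H_i(u\bar\cR_a)\,t^i=(\Phi_a-\Phi_{a-1})(t,t^2).
\end{equation}

\begin{ex}
Let $p=2$. Then $\Phi_2(t,t^2)=\Phi_3(t,t^2)=1+t^5/((1-t)(1-t^3))$ and
\[
\Phi_4(t,t^2)=1+t^5+t^6+t^7+2t^8+3t^9+3t^{10}+5t^{11}+7t^{12}+\cdots.
\]
These are the first mod $2$ Betti numbers of $G_{n,4}/T^n$ for any $n\geq 12$.
\end{ex}

\section{The homology groups of $G_{n,k}/T^n$}

We assume in this section that $k<p^2$ or $k\leq 7$. We first compute the homology of $R_k$, and then we compare $R_k$ with $\gr\cX_{k,n-k}$. Let $N$ be the part of $R_p$ of positive weight. By Corollary~\ref{cellsbar} and (Q2), we have $N\simeq\bar R_p\simeq(Q\bar R)_p$. Its mod $p$ Poincar\'e series is $g_1$.

\subsection{The ranks less than $p^2$}

\begin{lem}\label{small}
Let $a<p^2$ and $\Lambda=\Z_{(p)}$. Then $R_a\simeq\oplus_{m\leq a/p}\Sym^mN$. The homology of $R_a$ in positive weights is annihilated by $p$. The mod $p$ Poincar\'e series of $\bar R_a$ is $\Phi_a-\Phi_{a-1}$.
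\end{lem}
\begin{proof}
In the ranks less than $p^2$, the map $\Sym N\to\bar R$ is an equivalence on the indecomposables mod $p$. All complexes are of finite type, so by (Q2) it is an equivalence in these ranks. Induction on $a$ now shows that the map $\oplus_m b^{a-pm}\Sym^mN\to R_a$ is an equivalence. Since $m<p$, the complex $\Sym^mN$ is a retract of $N^{\otimes m}$, and its mod $p$ homology is the graded symmetric power of that of $N$. This gives the Poincar\'e series.

It remains to show that $p$ annihilates $H_*(N)$. The complex $(Q\mathrm S(H))_p$ is the cofibre of $(H^{\otimes p})_{h\Sigma_p}\to\mathrm S^p(H)$. In the permutation module $H^{\otimes p}$, only the basis elements $\gamma_r^{\otimes p}$ have a stabilizer of order divisible by $p$. So the homology of this cofibre is $\tilde H_{*-1}(\Sigma_p;\Z_{(p)})\otimes H^{(1)}$. It consists of one copy of $H^{(1)}/p$ in each level $2r(p-1)$, $r\geq 1$. It embeds into the mod $p$ homology, so the action of $H$ is the one given by Lemma~\ref{frob}.

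The series $B_1$ contains each power of $q$ at most once. Therefore, in each weight, the spectral sequence of the coinvariants consists of groups $\Z_p$ in distinct levels of the same parity. The statement follows.
\end{proof}

\subsection{The ranks $4$ and $6$ for $p=2$}
In this subsection $\Lambda=\F$ and $p=2$. The complexes $\bar R_a$ vanish for odd $a$, by (Q2). We have $\Theta_1(s^dq^j)=s^{2d+1}q^{2j}/(1-s)$.

Recall that the transfer $H_*(\Sym^2N)\to H_*(N)^{\otimes 2}$ has the image $\wedge^2H_*(N)$. Its kernel is spanned by the squares and the higher Dyer--Lashof operations. The Poincar\'e series of this kernel is $g_1(s^2,q^2)/(1-s)$.

\begin{lem}\label{DL}
The product $H_*(\Sym^2N)\to H_*(R_4)$ vanishes on the kernel of the transfer.
\end{lem}
\begin{proof}
Consider presheaves of spaces on the homotopy category of even spaces. The functor $\gr\nu$ extends to them as a colimit preserving symmetric monoidal functor, which we call the chains. The chains of a constant presheaf are the usual chains, in weight $0$. The diagonal maps define products in cohomology. They also define a natural multiplicative total square $\St:H^*(\mathbf Z)\to H^*(\mathbf Z)[w]$, where $\F[w]=H^*(B\Sigma_2)$.

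The spaces $BU(a)$ represent a presheaf $\mathbf V$ of discrete commutative monoids. The presheaf of discrete groups $\mathbf K$ represented by $K$ acts on it. Let $\mathbf Y=\mathbf V_{\mathbf K}$. Its chains are $R$. Since $\mathbf Y$ is the realization of sums of copies of $\mathbf V$, it is a presheaf of strictly commutative simplicial monoids. Hence the composition
\begin{equation}\label{strict}
\mathbf Y_2\times B\Sigma_2\to(\mathbf Y_2\times\mathbf Y_2)_{h\Sigma_2}\to\mathbf Y_4
\end{equation}
factors through the projection to $\mathbf Y_2$.

Let $\mathbf Z$ be the cofibre of $B\Sigma_2=(\mathbf Y_1\times\mathbf Y_1)_{h\Sigma_2}\to\mathbf Y_2$. Its reduced chains are $(QR)_2$. In positive weights it has the same cohomology as $\mathbf Y_2$, namely $H^*(N)$. The map~\eqref{toSP} is induced on $\gr$ by a map $\mathbf Z\to\Sigma B\Sigma_2\wedge B\mathbf K_+$. By the proof of Proposition~\ref{cells}, $\tilde H^*(\mathbf Z)$ has a basis $y\lambda^r$, $r\geq 0$. Here $y$ runs through a basis of $\tilde H^*(\Sigma B\Sigma_2)$, and $\lambda\in H^*(B\mathbf K)$ is the class of weight $1$.

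We have $\St(y\lambda^r)=\St(y)\St(\lambda)^r$. The classes $\St(y)$ are the usual total Steenrod squares, so they are linearly independent over $\F[w]$. They are divisible by $w$, because $y^2=0$ in a suspension. The multiplication by $\St(\lambda)$ is injective, because $\St(\lambda)\equiv\lambda^2\bmod w$. Different $r$ give different weights. Consequently, any non-trivial $\F[w]$-linear combination of the classes $\St(y\lambda^r)$ is non-zero and divisible by $w$.

Now take a class of positive weight in $H^*(\mathbf Y_4)$. Modulo transfers, its restriction to the middle term of~\eqref{strict} is an $\F[w]$-linear combination of the external squares of the classes $y\lambda^r$, $r\geq 1$. Its restriction to the first term is the same combination of the classes $\St(y\lambda^r)$. This restriction does not involve $w$, so the combination is trivial. Thus the image of $H^*(R_4)$ in $H^*(\Sym^2N)$ consists of transfers, which is dual to the statement.
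\end{proof}

\begin{lem}\label{four}
For $a=4$ and $a=6$, the Poincar\'e series of $\bar R_a$ is $\Phi_a-\Phi_{a-1}$.
\end{lem}
\begin{proof}
Let $e_m$ be the Poincar\'e series of $\wedge^mH_*(N)$. Then $\Phi_4-\Phi_3=e_2+g_2$ and $\Phi_6-\Phi_5=e_3+g_1g_2$. It is enough to bound the Poincar\'e series of $\bar R_a$ from above by these series, coefficient by coefficient. Indeed,~\eqref{lower} and the weight spectral sequence give the opposite inequality by degree.

By (Q2) there is a cofibre sequence $\Sym^2N\to\bar R_4\to(Q\bar R)_4$. By Lemma~\ref{DL}, the image of its boundary map contains the kernel of the transfer. So the series of $\bar R_4$ is at most
\[
e_2+L_2(B_2-1)-\frac{s}{1-s}\,g_1(s^2,q^2)=e_2+g_2.
\]
Thus equality holds. It follows that the products span a copy of $\wedge^2H_*(N)$ in $H_*(\bar R_4)$, and that the quotient by it has the series $g_2$.

There is also a cofibre sequence $\Sym^3N\to\bar R_6\to N\otimes(Q\bar R)_4$. Hence the product $N\otimes\bar R_4\to\bar R_6$ has the same fibre $F$ as the product $N\otimes\Sym^2N\to\Sym^3N$. The fibre $F$ is the summand of $N\otimes\Sym^2N$ which corresponds to the two-dimensional projective summand of $\F[\Sigma_3/\Sigma_2]$. The transfer $\F[\Sigma_3/\Sigma_2]\to\F[\Sigma_3]$ is split injective on this summand. So $H_*(F)$ embeds into $H_*(N)\otimes\wedge^2H_*(N)$, and therefore into $H_*(N\otimes\bar R_4)$.

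Thus the product $H_*(N)\otimes H_*(\bar R_4)\to H_*(\bar R_6)$ is surjective. The squares of the elements of $H_*(N)$ vanish by Lemma~\ref{DL}. So the series of $\bar R_6$ is at most $e_3+g_1g_2$.
\end{proof}

\begin{cor}\label{degen}
Let $k<p^2$ or $k\leq 7$, and let $\Lambda=\F$. Then the Poincar\'e series of $R_k$ is $\Phi_k(s,q)$, and the weight spectral sequence of $\cR_k$ degenerates.
\end{cor}
\begin{proof}
By Lemma~\ref{small} and Lemma~\ref{four}, the series of $R_k$ is at most $\Phi_k$. By Theorem~\ref{main1}(1), the series of $u\cR_k$ is $\Phi_k(t,t^2)$.
\end{proof}

\subsection{The vanishing in high ranks}
In order to apply Corollary~\ref{compare}, we need to control $\bar R_c$ for all $c>k$, including the ranks in which we cannot compute it.

\begin{lem}\label{vanish}
Let $k<p^2$ or $k\leq 7$, and let $c>k$. Then $\bar R_c$ has level $\geq c+k-1$.
\end{lem}
\begin{proof}
We may take $\Lambda=\F$. By (Q2) there is a multiplicative spectral sequence with $E^1=H_*(\Sym Q\bar R)$, which converges to $H_*(\bar R)$. By~\cite[I.4]{CLM}, the ring $E^1$ is free graded commutative. Its generators are a basis of $H_*(Q\bar R)$ and certain iterated Dyer--Lashof operations on this basis. Each of these operations multiplies the rank by $p$. It takes the level $d$ to a level $\geq pd+p-2$ for odd $p$, and to a level $\geq 2d+1$ for $p=2$.

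In particular $\bar R_c=0$ unless $p$ divides $c$, and we assume that it does. Define the \emph{defect} of a class of rank $a$ and level $d$ to be $2a-d$. We have to show that the defects in $H_*(\bar R_c)$ are at most $c-k+1$. By Corollary~\ref{cellsbar}, the basis elements have defect $\leq 1$, and in rank $p$ only the class $x$ has a positive defect.

Let $p$ be odd. Then $x^2=0$. An operation takes the defect $\delta$ to a defect $\leq p\delta-p+2$. So any generator of rank $a\geq p^2$ has defect $\leq 2a/p^2$. Hence the defects in rank $c$ are:
\begin{itemize}
\item at most $1$, if $c<p^2$;
\item at most $2$, if $c=p^2$;
\item at most $1+2c/p^2\leq c-p^2+2$, if $c\geq p^2+p$.
\end{itemize}
In each case the bound does not exceed $c-k+1$.

Let $p=2$. Then $E^1$ is a polynomial ring and all its generators have defect $\leq 1$. Apart from $x$, those of defect $1$ have rank $\geq 4$. So any element of rank $c$ and defect greater than $\lceil c/4\rceil$ is of the form $x^2y$. By Lemma~\ref{DL} we have $x^2=d^1z$ for some $z$. If $x^2y$ is a cycle, then so is $y$, and $x^2y=d^1(zy)$. Thus the defects in $H_*(\bar R_c)$ are at most $\lceil c/4\rceil$. Finally, $\lceil c/4\rceil\leq c-k+1$ for all even $c>k$, provided that $k\leq 7$.
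\end{proof}

\begin{cor}\label{connect}
Let $n\geq 2k$, and let $k<p^2$ or $k\leq 7$. Then the map $H_*(\gr\cX_{k,n-k})\to H_*(R_k)$ is an isomorphism in the levels $\leq n-2$.
\end{cor}
\begin{proof}
For $c>n-k\geq k$, Corollary~\ref{compare} and Lemma~\ref{vanish} show that $\gr\cE_c$ has level $\geq c+k-1\geq n$. So the cofibre of the map has level $\geq n$.
\end{proof}

\subsection{The proof of Theorem~\ref{main2}}
Let $\Lambda=\F$. By Lemma~\ref{model}, the homology of $\gr\cX_{k,n-k}$ lies in the levels $\leq n-1$. By Corollary~\ref{degen} and Corollary~\ref{connect}, its part in the levels $\leq n-2$ has the series $\Psi$. Its Euler characteristic is $\chi_{n,k}(q)$. So its part in the level $n-1$ has the series
\[
(-s)^{n-1}\big(\chi_{n,k}(q)-\Psi(-1,q)\big).
\]
All differentials of the weight spectral sequence take values in the levels $\leq n-4$. In these levels it embeds into the spectral sequence of $\cR_k$, which degenerates. Hence all differentials vanish, and it remains to put $s=t$ and $q=t^2$. \qed

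\subsection{The proof of Theorem~\ref{main3}}
Let $\Lambda=\Z_{(p)}$, and let $D=H_*(\gr\cX_{k,n-k})$, graded by degree. Its part of weight $0$ is $\Lambda$, in degree $0$, and it splits off. Consider the positive weights. By Lemma~\ref{model}, $D$ is free in the level $n-1$. By Lemma~\ref{small} and Corollary~\ref{connect}, it is annihilated by $p$ in the lower levels. By the universal coefficient theorem, its series in these levels is $[(\Phi_k-1)/(1+s)]_{n-2}$. The ranks of the free part are given by the Euler characteristic. Thus $D_i\cong\Z_{(p)}^{\beta_i}\oplus\Z_p^{\tau_i}$.

The weight spectral sequence degenerates rationally, since the free part lies in one level. It degenerates mod $p$ by the previous proof. By the universal coefficient theorem, $H_i(X_{n,k};\Z_{(p)})$ therefore has rank $\beta_i$, and its torsion subgroup has exactly $\tau_i$ cyclic summands.

On the other hand, in the integral spectral sequence no differential takes values in the level $n-1$. So the torsion of its last term in degree $i$ has order at most $p^{\tau_i}$. The same bound then holds for the torsion of $H_i(X_{n,k};\Z_{(p)})$. Hence each cyclic summand has order $p$. \qed

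\medskip

For $p\leq k<2p$ we have
\[
\frac{\Phi_k-1}{1+s}=\frac{s^{2p-2}}{1-s^{2p-2}}\cdot\frac{sq+s^2q^p}{1-s^2q^p},
\]
while $\Phi_k=1$ for $k<p$. For $k=3$ this gives Corollary~\ref{k3}.

\subsection{Examples and the limits of the method}

\begin{ex}
We have $\chi_{5,2}=1+q^2$. So the non-trivial reduced homology groups of $X_{5,2}$ are $H_5=\Z_2$ and $H_8=\Z$, in agreement with~\cite{BT5} and~\cite{S}.

Next, $\chi_{6,2}=1-q-q^3$. So the groups for $X_{6,2}$ are $H_5=H_8=\Z_2$ and $H_7=H_{11}=\Z$. The mod $2$ groups of $X_{6,2}$ listed in the arXiv version of~\cite{IT} differ from ours in degrees $6$ and $7$. They give the Euler characteristic $-9$, whereas the theorem of~\cite{HS}, applied to the Schubert cells, gives $\chi_{6,2}(1)=-1$.
\end{ex}

\begin{ex}
For $G_{6,3}$ the non-empty graphs $\Gamma_I$ without bridges are $K_{2,2}$, two copies of $K_{2,3}$, the graph $K_{3,3}$ with one edge removed, and $K_{3,3}$. They give
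\[
\chi_{6,3}=1-6q-10q^2-6q^3-q^4.
\]
So the non-trivial reduced integral homology groups of $G_{6,3}/T^6$ are
\[
H_5=\Z_2,\quad H_7=\Z^6,\quad H_8=\Z_2,\quad H_9=\Z^{10},\quad H_{11}=\Z^6,\quad H_{13}=\Z.
\]
Odd torsion appears in $G_{7,3}/T^7$, whose group $H_7$ contains $\Z_3$.
\end{ex}

\begin{rem}\label{sharp}
By Lemma~\ref{small}, Lemma~\ref{four} and~\eqref{lower}, the mod $p$ weight spectral sequence of $\bar\cR_a$ degenerates for $a<\max(p^2,8)$. We show that it does not degenerate for $a=p^i=\max(p^2,8)$.

Assume that it does. In weight $1$ we have $\bar R_a\simeq(Q\bar R)_a$, and $H_*(X_a)\to H_*(u\bar\cR_a)$ is surjective by Proposition~\ref{hopf}. So the map $H_*(X_a)\to\mathbf L_i\otimes H_3(K(\Z,3))$ given by~\eqref{toSP} is surjective. This map is induced by a stable map $X_{a+}\to Sp^a\wedge K(\Z,3)_+$. Let $\iota\in H^3(K(\Z,3))$ be the fundamental class. The Cartan formula and the Adem relations give, in $H^*(Sp^a)\otimes H^*(K(\Z,3))$,
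\[
P^{2p}P^2\otimes\iota=P^{2p}(P^2\otimes\iota)\quad(p\text{ odd}),\qquad
Sq^{13}Sq^6Sq^3\otimes\iota=Sq^{13}(Sq^6Sq^3\otimes\iota).
\]
The left hand sides are non-zero functionals on $\mathbf L_i\otimes H_3(K(\Z,3))$. The right hand sides vanish on the space $X_a$ by instability. This is a contradiction. Thus, an extension of Theorem~\ref{main2} to larger $k$ by this method has to take non-zero differentials into account.
\end{rem}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{AB}
O.~Antol\'{\i}n-Camarena and T.~Barthel, {\em A simple universal property of Thom ring spectra}, J.~Topol.~{\bf 12} (2019), 56--78.

\bibitem{AL}
G.~Arone and K.~Lesh, {\em Filtered spectra arising from permutative categories}, J.~Reine Angew.~Math.~{\bf 604} (2007), 73--136.

\bibitem{AM}
A.~Ayzenberg and M.~Masuda, {\em Orbit spaces of equivariantly formal torus actions of complexity one}, Transform.~Groups (2023), arXiv:1912.11696.

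\bibitem{BM}
M.~Basterra and M.~A.~Mandell, {\em Homology and cohomology of $E_\infty$ ring spectra}, Math.~Z.~{\bf 249} (2005), 903--944.

\bibitem{BT4}
V.~M.~Buchstaber and S.~Terzi\'c, {\em Topology and geometry of the canonical action of $T^4$ on the complex Grassmannian $G_{4,2}$ and the complex projective space $\C P^5$}, Moscow Math.~J.~{\bf 16} (2016), 237--273.

\bibitem{BT5}
V.~M.~Buchstaber and S.~Terzi\'c, {\em Toric topology of the complex Grassmann manifolds}, Moscow Math.~J.~{\bf 19} (2019), 397--463.

\bibitem{C}
H.~Cartan, {\sl Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan~{\bf 7}, 1954/55.

\bibitem{CLM}
F.~R.~Cohen, T.~J.~Lada and J.~P.~May, {\sl The Homology of Iterated Loop Spaces}, Lecture Notes in Math.~533, Springer, 1976.

\bibitem{DGM}
B.~I.~Dundas, T.~G.~Goodwillie and R.~McCarthy, {\sl The Local Structure of Algebraic K-Theory}, Springer, 2013.

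\bibitem{GKRW}
S.~Galatius, A.~Kupers and O.~Randal-Williams, {\em Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem{GS}
S.~Ghaed Sharaf, {\em Topology of the orbit space of a maximal torus action on $\mathrm{Gr}(2,\C^5)$}, arXiv:2607.19025.

\bibitem{HRW}
J.~Hahn, A.~Raksit and D.~Wilson, {\em A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem{HK}
J.-C.~Hausmann and A.~Knutson, {\em Polygon spaces and Grassmannians}, Enseign.~Math.~{\bf 43} (1997), 173--198.

\bibitem{HS}
M.~J.~Hughes and E.~Swartz, {\em Quotients of spheres by linear actions of tori}, arXiv:1205.6387.

\bibitem{IT}
V.~Ivanovi\'c and S.~Terzi\'c, {\em $\Z_2$-homology of the orbit spaces $G_{n,2}/T^n$}, arXiv:2406.11625.

\bibitem{KBCL}
D.~G.~Kendall, D.~Barden, T.~K.~Carne and H.~Le, {\sl Shape and Shape Theory}, Wiley, 1999.

\bibitem{KS}
S.~Kuroki and G.~Solomadin, {\em Independence of homogeneous GKM manifolds and symmetric spaces}, arXiv:2602.07734.

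\bibitem{L}
T.~Lawson, {\em The Bott cofiber sequence in deformation K-theory and simultaneous similarity in $U(n)$}, Math.~Proc.~Cambridge Philos.~Soc.~{\bf 146} (2009), 379--393.

\bibitem{LMM}
L.~G.~Lewis, J.~P.~May and J.~McClure, {\em Ordinary $RO(G)$-graded cohomology}, Bull.~Amer.~Math.~Soc.~{\bf 4} (1981), 208--212.

\bibitem{LMS}
L.~G.~Lewis, J.~P.~May and M.~Steinberger, {\sl Equivariant Stable Homotopy Theory}, Lecture Notes in Math.~1213, Springer, 1986.

\bibitem{MP}
S.~A.~Mitchell and S.~B.~Priddy, {\em Stable splittings derived from the Steinberg module}, Topology~{\bf 22} (1983), 285--298.

\bibitem{N}
M.~Nakaoka, {\em Cohomology mod $p$ of symmetric products of spheres}, J.~Inst.~Polytech.~Osaka City Univ.~Ser.~A~{\bf 9} (1958), 1--18.

\bibitem{O}
R.~Oliver, {\em A proof of the Conner conjecture}, Ann.~of Math.~{\bf 103} (1976), 637--644.

\bibitem{Ra}
A.~Raksit, {\em Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

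\bibitem{Sch1}
S.~Schwede, {\sl Global Homotopy Theory}, Cambridge University Press, 2018.

\bibitem{Sch2}
S.~Schwede, {\em Splittings of global Mackey functors and regularity of equivariant Euler classes}, Proc.~London Math.~Soc.~{\bf 125} (2022), 258--276.

\bibitem{SM}
M.~A.~Sergeev and S.~O.~Malygin, {\em Chow quotient in toric topology}, arXiv:2612.07402.

\bibitem{S}
H.~S\"uss, {\em Toric topology of the Grassmannian of planes in $\C^5$ and the del Pezzo surface of degree $5$}, arXiv:1904.13301.

\end{thebibliography}

\end{document}
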